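\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Statistical Behavior and Birkhoff Center of Cooperative and Competitive Systems without Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what remains of Hirsch's generic quasiconvergence theorem when irreducibility is dropped. For every Lipschitz cooperative system of ordinary, delay or reaction-diffusion equations, the time average of the distance from a bounded orbit to the equilibria tends to zero in measure. Its lower limit is zero outside countably many Lipschitz hypersurfaces. For dissipative competitive flows, again without irreducibility, the nonstationary part of the Birkhoff center lies on countably many invariant Lipschitz hypersurfaces. The statistical form of the theorem is necessary. Generic quasiconvergence fails for a smooth cooperative system in $\RR^3$ and for a cubic one on a box in $\RR^5$. In higher dimensions, all orbits from an open set can follow a prescribed chaotic motion during a set of times of upper density arbitrarily close to one.
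\end{abstract}

\section{Introduction}

Populations cooperate when the growth of one never harms another, and they compete when it never helps. For a model $\dot x=f(x)$ these are sign conditions on the off-diagonal entries of $Df$, and time reversal exchanges them. The sign condition alone makes a cooperative flow order preserving. The classical theory also asks that $Df$ be irreducible, so that in every state each species influences all the others, directly or indirectly. This second condition can be lost when an interaction has no feedback, saturates, or is switched off below a threshold. In Kolmogorov models it fails on the whole boundary of the orthant.

Under irreducibility the picture is well understood. Hirsch \cite{H85} proved that almost every bounded orbit of a cooperative irreducible system is \emph{quasiconvergent}, that is, approaches the set $E$ of equilibria. Thus the arbitrary dynamics which Smale's construction \cite{S76} embeds in such systems cannot be observed. This theorem and its versions for strongly monotone and strongly order preserving semiflows \cite{EHS08,H88S,HS05,S95,YZ09} are the foundation of the subject. For competitive systems, Hirsch \cite{H88} placed the nontrivial limit sets on countably many invariant cells of codimension one. Sheng, Wang and Zhang \cite{SWZ} passed from single orbits to recurrence and statistics. They proved an order dichotomy for the components of the Birkhoff center of a strongly competitive flow, and studied their location on invariant cells. Related structure theorems concern chain transitive sets \cite{H99}, differentially positive systems \cite{NWZ26} and nested invariant cones \cite{CZZ26}.

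Much less is known when only the sign condition is assumed. There are no attracting periodic orbits and no chaotic attractors \cite{AHS09,HG83,H19}, and a unique equilibrium is globally stable if all orbits are bounded \cite{J94}. On the other hand, Sontag and Wang \cite{SW06} showed that the limit set dichotomy, on which Hirsch's proof rests, becomes false. None of these results describes the typical orbit of a general cooperative system. We know of no earlier theorem that does so, and of no earlier cooperative system for which generic quasiconvergence was shown to fail.

The aim of this paper is to settle this question. We show that \emph{Hirsch's theorem survives in a statistical form, with no irreducibility, no differentiability and no assumption on the equilibria} (Theorem \ref{main}). The time average of the distance to $E$ tends to zero in measure, and its lower limit is zero outside countably many Lipschitz hypersurfaces. In particular, the typical limit set contains an equilibrium, and every physical measure is carried by equilibria. The result covers ordinary, delay and parabolic systems at once. We also show that the codimension-one location of nontrivial recurrence found in \cite{SWZ} does not depend on irreducibility (Theorem \ref{center}).

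We then prove that the natural stronger statements are false. Time averaging cannot be omitted, because an open set of orbits can accumulate on a heteroclinic cycle. This happens already in dimension three, which is the least possible (Theorem \ref{cycle}). Nor do the time averages have to converge almost everywhere. In fact \emph{Smale's construction becomes observable}: any smooth bounded motion can be imitated, by all orbits from an open set, during a set of times of upper density at least $1-\eps$ (Theorem \ref{chaos}).

Our substitute for the limit set dichotomy is a \emph{sliding principle for recurrent pairs} (Proposition \ref{slide}). If a pair $(p,q)$ is recurrent and $q$ dominates a short piece of the orbit of $p$, then $q$ dominates the whole orbit. Comparison with small time shifts goes back to Hirsch's proof of the dichotomy (see \cite[Chapter 1]{S95}), and increasing the shift until first contact is the sliding method of Berestycki and Nirenberg \cite{BN91}. Usually contact is excluded by a strong maximum principle. Here contact is allowed, since recurrence forces every component in which it persists to be constant. Applying the principle to the joint empirical measures of a chain of initial values, we bound the total mean motion of the chain independently of its length (Proposition \ref{chain}). Hence only a few orbits of a long chain can be active at the same time. The example in Theorem \ref{chaos} shows that they can take turns.

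Section \ref{s2} contains the definitions and the main results. In Section \ref{s3} we establish the sliding principle and the estimate for chains. Theorems \ref{main} and \ref{center} are proved in Section \ref{s4}, and the examples are constructed in Section \ref{s5}. The appendix supplies the scalar clocks used in the last example.

\section{Notations and Main Results}\label{s2}

Let $X=X_1\times\dots\times X_n$. Each $X_i$ is a separable Banach space ordered by a closed convex cone $C_i$ with nonempty interior and $C_i\cap(-C_i)=\{0\}$. Put $C=C_1\times\dots\times C_n$. We write $x\le y$ if $y-x\in C$ and $x\ll y$ if $y-x\in\Int C$, and similarly in each factor. An inequality involving a set is meant for all its points. A \emph{chain} is a finite sequence $x^1\ll\dots\ll x^N$. An \emph{antichain} is a set in which no two points are related by $\ll$.

A \emph{cell} is the boundary of a nonempty open set $V\ne X$ with $V+C\subset V$. Every cell is the graph of a Lipschitz function over a closed hyperplane. It is nowhere dense, and it is null for every nondegenerate Gaussian measure, hence for Lebesgue measure if $\dim X<\infty$ (Lemma \ref{cells}).

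Let $\Phi$ be a continuous semiflow on a set $D\subset X$. We write $x(t)=\Phi_t(x)$ and denote its $i$-th component by $x_i(t)$. As usual, $E$ is the set of equilibria, $O^+(x)$ is the forward orbit, $O(x)$ is the full orbit when $\Phi$ is a flow, and $\omega(x)$ is the limit set. A point is \emph{recurrent} if $x\in\omega(x)$. The \emph{Birkhoff center} $\mathcal B(\Phi)$ is the closure of the set of recurrent points. A system is \emph{dissipative} if it has a compact global attractor. We use the following assumptions.

\medskip
\noindent{\bf (H1)} (Monotonicity) If $x\le y$, then $x(t)\le y(t)$ for all $t\ge0$.

\smallskip
\noindent{\bf (H2)} (Persistence of gaps) There is $r\ge0$ with the following property. If $x\le y$, $s\ge r$ and $x_i(s)\ne y_i(s)$, then $x_i(t)\ll y_i(t)$ for all $t>s+r$.

\smallskip
\noindent{\bf (H3)} (Compactness) Every forward orbit has compact closure in $D$.
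\medskip

Condition (H2) involves one component at a time and asks for no coupling between components. Conditions of this kind have been used for subhomogeneous maps \cite{J96,WZ03}. A strongly monotone semiflow satisfies (H2) with $n=1$. More importantly, (H2) is automatic in the three standard classes below. In each of them $D$ is the set of initial values with bounded forward orbit, and (H1), (H3) are classical \cite[Chapters 3, 5, 7]{S95}.

\smallskip
(a) \emph{Ordinary differential equations} $\dot x=f(x)$ on a product of closed intervals, possibly unbounded. Here $X_i=\RR$, and $f$ is locally Lipschitz and \emph{cooperative}: $f_i$ is nondecreasing in $x_j$ for $j\ne i$. For $x\le y$ in a bounded set,
\begin{equation}\label{lip}
f_i(y)-f_i(x)\ge -L(y_i-x_i).
\end{equation}
So $e^{Lt}(y_i(t)-x_i(t))$ is nondecreasing, and (H2) holds with $r=0$.

(b) \emph{Reaction-diffusion systems} $\partial_tu_i=d_i\Delta u_i+f_i(u)$ with $d_i>0$, $f$ as in (a), and Neumann conditions on a smooth bounded connected domain $\Omega$. Here $X_i=C(\overline\Omega)$. Condition (H2) with $r=0$ follows from \eqref{lip} and the scalar strong maximum principle.

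(c) \emph{Delay equations} $\dot u(t)=f(u_t)$ with $X_i=C[-r,0]$. Here $f$ is Lipschitz on bounded sets, and $f_i(\varphi)\le f_i(\psi)$ whenever $\varphi\le\psi$ and $\varphi_i(0)=\psi_i(0)$. Given $\varphi\le\psi$, put $d=\psi_i(0)-\varphi_i(0)$. Replacing $\psi_i$ by $\max\{\varphi_i,\psi_i-d\}$ shows that $f_i(\psi)-f_i(\varphi)\ge-Ld$, and (H2) follows as in (a).

\smallskip
For a compact interval $W\subset[0,\infty)$ of length $|W|>0$, define
\[
A_W(x)=\frac1{|W|}\int_W\min\{1,\dist(x(t),E)\}\,dt .
\]

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. Let $W_k\subset[0,\infty)$ be any compact intervals with $|W_k|\to\infty$. Then:

{\rm(i)} $\liminf_{k\to\infty}A_{W_k}(x)=0$ for all $x\in D$ outside a countable union of cells;

{\rm(ii)} $\int_DA_{W_k}\,d\nu\to0$ for every finite Borel measure $\nu$ on $D$ that vanishes on cells.
\end{thm}

Taking $W_k=[0,k]$ in (i), we obtain at once the following.

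\begin{cor}\label{cor}
Assume {\rm(H1)--(H3)}. For all $x\in D$ outside a countable union of cells:

{\rm(i)} for each $\eta>0$, the set $\{t:\dist(x(t),E)<\eta\}$ has upper density one;

{\rm(ii)} $\omega(x)$ contains an equilibrium;

{\rm(iii)} if the empirical measures $\frac1T\int_0^T\delta_{x(t)}\,dt$ converge, their limit is carried by $E$.
\end{cor}

The next theorem applies to every dissipative flow on $\RR^n$ generated by a locally Lipschitz competitive or cooperative vector field. It also applies to the strongly competitive flows of \cite{SWZ}.

\begin{thm}\label{center}
Let $\dim X<\infty$, and let $\Phi$ be a flow on $X$ with bounded Birkhoff center. Assume that $\Phi_t$ or $\Phi_{-t}$ satisfies {\rm(H1)--(H2)}. Then:

{\rm(i)} for any $x\ll y$ in $\mathcal B(\Phi)$ there is $e\in E$ with $O(x)\le e\le O(y)$;

{\rm(ii)} there is a countable family $\mathcal F$ of invariant cells such that each point of $\mathcal B(\Phi)\setminus E$ has a neighborhood in $\mathcal B(\Phi)$ contained in one member of $\mathcal F$.

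\noindent In particular, the support of every invariant probability measure is contained in the union of $E$ and the members of $\mathcal F$.
\end{thm}

\begin{rem}
Equilibria have to be excluded in (ii), since a reducible system can have a solid box of them. The same example shows that the order dichotomy of \cite{SWZ} does require strong competition. Condition (H2) cannot simply be deleted from Theorem \ref{main}, as the rotation of $\RR^3$ about the axis of a circular cone shows.
\end{rem}

Bounded orbits of planar cooperative systems converge \cite[Chapter 3]{S95}. One dimension higher, Hirsch's theorem already fails without irreducibility.

\begin{thm}\label{cycle}
Each of the following systems has exactly nine equilibria, and a nonempty open set of initial values whose limit sets contain a heteroclinic cycle.

{\rm(i)} A certain dissipative cooperative $C^\infty$ system on $\RR^3$. It is strongly monotone on an invariant open cube that contains this open set.

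{\rm(ii)} The cubic system
\begin{equation}\label{cubic}
\begin{gathered}
\dot x_i=(1-x_i^2)(3x_{i-1}+2x_i)+a(1-x_i)+b(1+x_i),\qquad i\in\ZZ/3,\\
\dot a=-2a,\qquad \dot b=-2b,
\end{gathered}
\end{equation}
on the positively invariant box $[-1,1]^3\times[0,1]\times[-1,0]$. It is cooperative on this box, and its equilibria there are hyperbolic.
\end{thm}

\begin{thm}\label{chaos}
Let $\xi:[0,\infty)\to\RR^d$ be a bounded orbit of an arbitrary $C^\infty$ vector field on $\RR^d$, and let $\eps\in(0,1)$. There are a dissipative cooperative $C^\infty$ system on some $\RR^N$, a linear map $\pi:\RR^N\to\RR^d$ and a nonempty open set $U\subset\RR^N$ with the following property. For every $x\in U$ there are disjoint intervals $[s_j,s_j+l_j]$, whose union has upper density at least $1-\eps$, such that
\[
l_j\to\infty\qquad\text{and}\qquad\max_{0\le t\le l_j}|\pi x(s_j+t)-\xi(t)|\to0 .
\]
\end{thm}

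\begin{rem}
If $\xi$ is periodic and nonconstant, the mean speed of $x(t)$ over $[0,T]$ does not tend to zero. Hence $\limsup_TA_{[0,T]}(x)>0$ for all $x\in U$. So the lower limit in Theorem \ref{main}(i) cannot be replaced by a limit, and the convergence in (ii) need not hold almost everywhere. More generally, suppose $\xi$ is equidistributed with respect to a measure $\mu$, for instance one of positive entropy. Then the empirical measures of every $x\in U$ have a limit point $\mu'$ with $\pi_*\mu'\ge(1-\eps)\mu$.
\end{rem}

\section{Sliding Principle for Recurrent Pairs}\label{s3}

We begin with elementary facts about cells, familiar from \cite{H88,T92}.

\begin{lem}\label{cells}
{\rm(i)} Every cell is a Lipschitz graph over a closed hyperplane, and is null for every nondegenerate Gaussian measure.

{\rm(ii)} A set in which the lengths of chains are bounded is covered by finitely many cells.
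\end{lem}

\begin{proof}
(i) Let $\partial V$ be a cell. Fix $v\gg0$, a closed hyperplane $H$ complementary to $v$, and $L$ such that $-L\|z\|v\le z\le L\|z\|v$ for all $z$. The function $h(w)=\inf\{s:w+sv\in V\}$ is finite on $H$, because $\emptyset\neq V\ne X$. It is $L$-Lipschitz, and $V=\{w+sv:s>h(w)\}$. Thus $\partial V$ is its graph. The translates $\partial V+sv$ are pairwise disjoint. Given a nondegenerate Gaussian measure, choose $v$ in its Cameron--Martin space, which is dense. Then either all these translates are null or none is, so all are null.

(ii) Sort the points according to the length of the longest chain in the set that ends at them. This splits the set into finitely many antichains. A nonempty antichain $A$ is disjoint from $V=A+\Int C$ and lies in its closure, so $A\subset\partial V$.
\end{proof}

\begin{prop}[Sliding Principle]\label{slide}
Assume {\rm(H1)--(H2)}. Let $(p,q)$ be a recurrent point of $\Phi\times\Phi$, and let $\delta>0$.

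{\rm(i)} If $p(\tau)\le q$ for all $\tau\in[0,\delta]$, then $O^+(p)\le q$.

{\rm(ii)} If $p\le q(\tau)$ for all $\tau\in[0,\delta]$, then $p\le O^+(q)$.
\end{prop}

\begin{proof}
Reversing the order exchanges the two assertions, so we prove (i). Choose $t_k\to\infty$ with $p(t_k)\to p$ and $q(t_k)\to q$. Let
\[
\beta=\sup\{b:\ p(\tau)\le q\text{ for all }\tau\in[0,b]\}\ge\delta,
\]
and suppose that $\beta<\infty$. By (H1),
\begin{equation}\label{dom}
p(t+\tau)\le q(t)\qquad(t\ge0,\ 0\le\tau\le\beta).
\end{equation}
Apply (H2) to the pair $p(\beta)\le q$. Each index $i$ is of one of two types:
\begin{align*}
&\text{(a)}\quad p_i(t+\beta)\ll q_i(t)\ \text{ for all large }t;\\
&\text{(b)}\quad p_i(t+\beta)=q_i(t)\ \text{ for all }t\ge r .
\end{align*}

Let $i$ be of type (b). Then \eqref{dom} reads $p_i(t+\tau)\le p_i(t+\beta)$ for $t\ge r$ and $0\le\tau\le\beta$. So $p_i(\cdot)$ is nondecreasing on $[r+\beta,\infty)$. For fixed $t\ge0$, large $k$ and much larger $l$, we get $p_i(t_k)\le p_i(t_k+t)\le p_i(t_l)$. Letting $l\to\infty$ and then $k\to\infty$ gives $p_i\le p_i(t)\le p_i$. Thus $p_i(\cdot)$ is constant, and the $i$-th component of \eqref{dom} holds for \emph{all} $\tau\ge0$.

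Now fix $T$ such that $p_i(T+\beta)\ll q_i(T)$ for every $i$ of type (a). By continuity and the preceding paragraph, there is $\eta>0$ with $p(T+\tau)\le q(T)$ for $\tau\in[\beta,\beta+\eta]$. Apply $\Phi_{t_k-T}$ and let $k\to\infty$. We obtain $p(\tau)\le q$ for these $\tau$, contrary to the definition of $\beta$.
\end{proof}

For the rest of this section assume (H1)--(H3). The positive functionals of norm at most one separate the points of $X$, and they form a compact metrizable set in the weak$^*$ topology. Fix a dense sequence $(\ell_j)_{j\ge1}$ in this set, and put
\[
\ell=\sum_j2^{-j}\ell_j,\qquad \rho(x)=\sum_j2^{-j}\max_{0\le t\le1}|\ell_j(x(t)-x)| .
\]
The function $\rho$ is continuous on $D$ and vanishes exactly on $E$. Moreover,
\begin{equation}\label{rho}
a\le O^+(x)\le b\quad\Longrightarrow\quad\rho(x)\le\ell(b-a).
\end{equation}
Given intervals $W_k$ as in Theorem \ref{main}, set
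\[
\rho_k(x)=\frac1{|W_k|}\int_{W_k}\rho(x(t))\,dt,\qquad D_R=\{x\in D:\ |\ell(x(t))|\le R\text{ for all }t\ge0\}.
\]
The sets $D_R$ are closed in $D$, and their union is $D$.

\begin{prop}[Chain Estimate]\label{chain}
For every chain $x^0\ll x^1\ll\dots\ll x^{N+1}$ in $D_R$,
\[
\limsup_{k\to\infty}\sum_{j=1}^N\rho_k(x^j)\le4R .
\]
\end{prop}

\begin{proof}
Let $Y$ be the closure of the forward orbit of $(x^0,\dots,x^{N+1})$ under the product semiflow. It is a compact subset of $D_R^{N+2}$. Since the chain is strict, there is $\delta>0$ such that the inequalities
\[
p^j(\tau)\le p^{j+1},\qquad p^j\le p^{j+1}(\tau)\qquad(0\le\tau\le\delta,\ 0\le j\le N)
\]
hold for $p^j=x^j$. They define a closed positively invariant set, so they hold for all $p=(p^0,\dots,p^{N+1})\in Y$. If $p\in Y$ is recurrent, Proposition \ref{slide} gives $p^{j-1}\le O^+(p^j)\le p^{j+1}$ for $1\le j\le N$. By \eqref{rho},
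\begin{equation}\label{tele}
\sum_{j=1}^N\rho(p^j)\le\ell(p^{N+1}+p^N-p^1-p^0)\le4R .
\end{equation}
Take a subsequence that realizes the upper limit, and along which the empirical measures of $(x^0,\dots,x^{N+1})$ over $W_k$ converge. Their limit is an invariant probability measure on $Y$, because $|W_k|\to\infty$. By Poincar\'e's theorem it is carried by recurrent points. Integrating \eqref{tele} finishes the proof.
\end{proof}

\section{Statistical Behavior and Structure of the Birkhoff Center}\label{s4}

\subsection{Proof of Theorem \ref{main}}

On the compact closure of an orbit, $\rho$ and $\min\{1,\dist(\cdot,E)\}$ are nonnegative continuous functions with the same zeros. So, for each $x$ and along any subsequence,
\begin{equation}\label{equiv}
\rho_k(x)\to0\quad\Longleftrightarrow\quad A_{W_k}(x)\to0 .
\end{equation}

(i) For $R\in\mathbb N$ and rational $\eps>0$, consider the set $\{x\in D_R:\liminf_k\rho_k(x)\ge\eps\}$. If it contains a chain of $N+2$ points, Proposition \ref{chain} gives $N\eps\le4R$. By Lemma \ref{cells}(ii), the set is covered by finitely many cells. Take the union over $R$ and $\eps$, and use \eqref{equiv}.

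(ii) We claim that $\rho_k\to0$ in $\nu$-measure. Otherwise there are $R,\eps>0$ and a subsequence along which the sets
\[
S_k=\{x\in D_R:\rho_k(x)\ge\eps\}
\]
satisfy $\nu(S_k)\ge\eps$. We may assume that $1_{S_k}$ converges weakly in $L^2(\nu)$ to a function $g$. Then $0\le g\le1$ and $\int g\,d\nu\ge\eps$.

Fix $N>4R/\eps$, and let $\mathcal C\subset D^{N+2}$ be the relatively open set of chains of $N+2$ points. The support of the measure $g\nu$ has positive $\nu$-measure. By Lemma \ref{cells}(ii) it contains a chain of $N+2$ points, and hence $(g\nu)^{\otimes(N+2)}(\mathcal C)>0$. The tensor powers $1_{S_k}^{\otimes(N+2)}$ converge weakly to $g^{\otimes(N+2)}$, as one sees by testing against products of functions of one variable. Therefore
\[
\nu^{\otimes(N+2)}\big(\mathcal C\cap S_k^{N+2}\big)\longrightarrow(g\nu)^{\otimes(N+2)}(\mathcal C)>0 .
\]
As $\nu$ is finite, some chain belongs to $S_k^{N+2}$ for infinitely many $k$. For this chain the upper limit in Proposition \ref{chain} is at least $N\eps>4R$. This contradiction proves the claim.

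Thus every subsequence has a further subsequence along which $\rho_k\to0$ almost everywhere. Assertion (ii) follows from \eqref{equiv} and bounded convergence.\qed

\subsection{Proof of Theorem \ref{center}}

Two recurrent points need not form a recurrent pair. We bridge this gap with two standard facts. The first is the \emph{Convergence Criterion} \cite[Theorem 1.2.1]{S95}. It says that, for a monotone semiflow, if $z$ has a precompact forward orbit and $z(t)\ge z$ for all $t$ in a nonempty open subset of $(0,\infty)$, then $z(t)$ converges to an equilibrium. The second is the lifting of recurrence (cf.\ \cite{F81}).

\begin{lem}\label{lift}
Let $x$ and $z$ have precompact forward orbits, and let $x$ be recurrent. Then $\omega((x,z))$ contains a recurrent point of the form $(x,q)$.
\end{lem}

\begin{proof}
Consider the compact positively invariant subsets of $\omega((x,z))$ that meet $\{x\}\times X$. The set $\omega((x,z))$ is one of them, and Zorn's lemma gives a minimal one, $M$. Take $(x,q)\in M$. Since $x$ is recurrent, $\omega((x,q))\subset M$ also belongs to the family. So it equals $M$ and contains $(x,q)$.
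\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
The set $B=\mathcal B(\Phi)$ is compact and invariant. For each $k$, the set of $x\in B$ with $\|x(-t)-x\|<1/k$ for some $t>k$ is open in $B$. It is also dense, because it contains all late close returns of each recurrent point. By Baire's theorem, backward recurrent points are dense in $B$ as well. After reversing time if necessary, we may thus assume that $\Phi_t$ satisfies (H1)--(H2) and that recurrent points are dense in $B$.

For $t\ge0$ the monotone homeomorphism $\Phi_t$ preserves $\ll$. The set
\[
K=\{w:\ a\le w\le b\text{ for some }a,b\in B\}
\]
is positively invariant, and it is compact because $\dim X<\infty$.

(i) It suffices to treat recurrent points $x\ll y$ of $B$. The general case follows by approximation, since the equilibria obtained lie in $K$. For recurrent points, $O(x)\subset\omega(x)$ and $O(y)\subset\omega(y)$.

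Let $I$ be the set of indices for which $x_i(\cdot)$ is nonconstant. By recurrence, these components are not eventually constant. Choose $T>2r$ so that each of them is nonconstant on $(r,T-r)$. Put $Q=\{q\in K:O(x)\le q\}$. We claim that
\begin{equation}\label{strict}
x_i(T)\ll q_i(T)\qquad(q\in Q,\ i\in I).
\end{equation}
Indeed, $O(x)\le q(s)$ for all $s\ge0$. If $q_i(s)=x_i(s)$ for all $s\in(r,T-r)$, then any two values of $x_i$ on this interval would dominate each other, contrary to the choice of $T$. So (H2) gives \eqref{strict}.

Since $Q$ is compact, we can increase the components of $x(T)$ with index in $I$ slightly, to obtain a point $z\le y(T)$ with
\[
x_i(T)\ll z_i\ll q_i(T)\quad(i\in I,\ q\in Q),\qquad z_i=x_i(T)\quad(i\notin I).
\]
(If $Q$ were empty, only $x_i(T)\ll z_i$ would be required.) Then $z\in K$, and $x(T+\tau)\le z$ for $\tau$ in some interval $[0,\delta]$. Lemma \ref{lift} gives a recurrent point $(x(T),q)\in\omega((x(T),z))$, and it inherits the inequalities $x(T+\tau)\le q$. By Proposition \ref{slide}, $\omega(x)\le q$. Thus $q\in Q\cap\omega(z)$.

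Since $q(T)\in\omega(z)$, there is an open interval of times $t>0$ on which $z_i(t)\gg z_i$ for all $i\in I$. For $i\notin I$ we always have $z_i(t)\ge x_i(T+t)=z_i$. By the Convergence Criterion, $z(t)$ tends to an equilibrium $e$. Then $e=q\ge O(x)$. Finally, $z\le y(T)$ gives $e\le\omega(y)$, and hence $e\le O(y)$.

(ii) Let $(\ell_j)$ be a separating sequence of positive functionals. For rational $c$, put
\[
B_{j,c}=\{x\in B:\ \inf\ell_j(O(x))<c<\sup\ell_j(O(x))\}.
\]
These sets are invariant and open in $B$, and they cover $B\setminus E$. By (i), each of them is an antichain. If $B_{j,c}\neq\emptyset$, let
\[
V_{j,c}=\{z:\ z(t)\gg x\text{ for some }t\ge0\text{ and }x\in B_{j,c}\}.
\]
This set is open and invariant, and $V_{j,c}+C\subset V_{j,c}$. It is disjoint from $B_{j,c}$, while its closure contains $B_{j,c}$. So the invariant cells $\partial V_{j,c}$ form the required family $\mathcal F$. The last assertion follows from Poincar\'e's recurrence theorem.
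\end{proof}

\section{Observable Cycles and Observable Chaos}\label{s5}

All our examples are based on a wave that travels around a ring of cooperating variables, with one rising edge and one falling edge. Such waves are known as long transients in neural rings \cite{HK09}. We slow the wave down so that the two edges never meet.

\subsection{Proof of Theorem \ref{cycle}(i)}

Put $L_k=100^k$. Choose a smooth function $h$ on $[0,\infty)$ with $h'>0$, $h(s)=s$ on $[0,1]$, $h(100s)=100h(s)$ for $s\ge10$, and
\begin{equation}\label{stair}
h\big([L_k/5,\,4L_k]\big)\subset[L_{k+2},\,2L_{k+2}]\qquad(k\ge1).
\end{equation}
To do so, take $h(s)=10^4s$ near $s=10$ and near $s=1000$, and arrange \eqref{stair} for $k=1$. Let $G:[0,2)\to[0,\infty)$ be a smooth diffeomorphism with $G(s)=s$ on $[0,1]$ and $G(s)=e^{1/(2-s)}$ near $2$. Put $H=h\circ G$ and define
\[
g(s)=\frac1{G'(s)},\quad g(-s)=\frac1{H'(s)}\quad(0\le s<2),\qquad g(s)=0\quad(|s|\ge2).
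\]
Near $s=2$, the function $h'(G(s))$ is a positive periodic function of $1/(2-s)$. Hence $g$ is smooth, and flat at $\pm2$.

Let $\varphi:\RR\to[0,1]$ be smooth, with $\varphi=0$ on $(-\infty,0]$, $\varphi'>0$ on $(0,\infty)$ and $\varphi(1)\ge\frac12$. Let $\chi$ be smooth and bounded, with $\chi=0$ on $[-2,2]$ and $s\chi(s)>0$ elsewhere. Consider
\begin{equation}\label{three}
\dot x_i=\varphi(x_{i-1})g(x_i)-\varphi(-x_{i-1})g(-x_i)-\chi(x_i),\qquad i\in\ZZ/3 .
\end{equation}
This system is cooperative, and its global attractor is $[-2,2]^3$. Its equilibria are the origin and the eight vertices. On the invariant cube $(-2,2)^3$ the right side is strictly increasing in $x_{i-1}$, so the flow is strongly monotone there.

For $k\in\ZZ$ put $y_k=(-1)^kx_{-k}$, so that $y_{k+3}=-y_k$. While $y_{k-2},y_{k-1},y_k\in[0,2)$, the variables $\alpha=H(y_{k-2})$, $\beta=H(y_{k-1})$ and $\gamma=G(y_k)$ satisfy
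\[
\dot\alpha=-\varphi(y_{k-1}),\qquad\dot\beta=-\varphi(y_k),\qquad\dot\gamma=\varphi(y_{k-2}).
\]
For $k\ge1$ define
\[
\Sigma_k=\{\alpha\in[L_k/2,\,2L_k],\ \ \beta\in[L_{k+1},\,2L_{k+1}],\ \ \gamma=0\}.
\]
We claim that every orbit starting on $\Sigma_k$ reaches $\Sigma_{k+1}$.

For at least $4L_k$ time units, or until $\alpha$ vanishes, $\beta$ stays in $[L_{k+1}/2,2L_{k+1}]$. So $y_{k-1}\ge1$ and $\dot\alpha\in[-1,-\frac12]$. Thus $\alpha$ reaches $0$ within time $4L_k$. Before that, $y_{k-2}\ge1$ for at least $L_k/2-1$ time units. Hence $\gamma\in[L_k/5,4L_k]$ when $\alpha=0$. At that moment we have $y_{k+1}=0$ and $H(y_{k-1})\in[L_{k+1}/2,2L_{k+1}]$. By \eqref{stair}, we also have $H(y_k)=h(\gamma)\in[L_{k+2},2L_{k+2}]$. This proves the claim.

The flow is transverse to $\Sigma_1$, so the orbits through its relative interior fill an open set. Each of them visits every $\Sigma_k$. As $k\to\infty$ in a residue class modulo $6$, the set $\Sigma_k$ shrinks to the midpoint of the edge $\{y_{k-2}=y_{k-1}=2,\ |y_k|<2\}$ of the cube. This edge is an orbit on which $y_k$ increases, and it ends where the edge with index $k+1$ begins. The six edges form a heteroclinic cycle, which lies in the limit set by invariance.\qed

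\subsection{Proof of Theorem \ref{cycle}(ii)}

Positive invariance and cooperativity are immediate. The equilibria have $a=b=0$, and either $x=0$ or $x\in\{\pm1\}^3$. Besides the double eigenvalue $-2$, the eigenvalues at the origin are $2+3\zeta$ with $\zeta^3=1$, and those at the vertices belong to $\{2,-10\}$.

Write $a=2pe^{-2t}$ and $b=-2qe^{-2t}$, with $p,q\in(1,2)$ and $t$ large. Put $y_k=(-1)^k\operatorname{artanh}x_{-k}$. While $(\alpha,\beta,\gamma)=(y_{k-2},y_{k-1},y_k)$ has nonnegative entries, \eqref{cubic} gives
\begin{align*}
\dot\alpha&=-3\tanh\beta+2\tanh\alpha-c_1e^{2(\alpha-t)}+O(e^{-2t}),\\
\dot\beta&=-3\tanh\gamma+2\tanh\beta-c_2e^{2(\beta-t)}+O(e^{-2t}),\\
\dot\gamma&=\phantom{-}3\tanh\alpha+2\tanh\gamma-c_3e^{2(\gamma-t)}+O(e^{-2t}),
\end{align*}
where $c_1,c_2,c_3\in\{p,q\}$. Suppose that at a large time $s$
\begin{equation}\label{sect}
\alpha=\theta s,\qquad|\beta-s|\le1,\qquad\gamma=0,
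\end{equation}
with $\theta\in[\frac13,\frac12]$. Let $s'$ be the first later time at which $\alpha=0$, or $\beta=s/10$, or $t=1.6s$. The following estimates on $[s,s']$ have absolute constants.

First, $\alpha$ decreases and $\dot\alpha=-3+2\tanh\alpha+O(e^{-s/5})$. In particular $\alpha\ge1$ during the first time unit. Next, $\dot\gamma>1$ whenever $0\le\gamma\le t-1$ and $\max\{\alpha,\gamma\}\ge1$, whereas $\dot\gamma<0$ when $\gamma=t+1$. Hence $\gamma\ge t-s$, and once $\gamma$ enters $[t-1,t+1]$ it stays there.

It follows that $\int(1-\tanh\gamma)\,dt=O(1)$, and so $\beta\le2s-t+O(1)$. This in turn gives $\int e^{2(\beta-t)}dt=O(1)$, and therefore $\beta=2s-t+O(1)$. In particular $\beta>s/10$. The equation for $\alpha$ now shows that $\alpha(s')=0$, with
\[
s'=(1+\theta)s+O(1),\qquad\beta(s')=(1-\theta)s+O(1).
\]
Finally, $\dot\gamma\ge\frac92$ whenever $\alpha\ge3$ and $3\le\gamma\le t-1$. Since $\frac92\theta\ge1+\theta+\frac16$, the variable $\gamma$ reaches $t-1$ before time $s'$. Thus $|\gamma(s')-s'|\le1$.

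We have shown that \eqref{sect} holds again at time $s'$ for the index $k+1$, with
\[
\theta'=\frac{1-\theta}{1+\theta}+O(1/s).
\]
The map $\theta\mapsto(1-\theta)/(1+\theta)$ is an involution with fixed point $\theta_*=\sqrt2-1\in(\frac13,\frac12)$. So, as long as the successive values stay in $[\frac13,\frac12]$, they satisfy $\theta_{k+2}=\theta_k+O(1/s_k)$ and $s_{k+1}\ge\frac54s_k$. The errors have sum $O(1/s_0)$. If $s_0$ is large and $\theta_0$ is close to $\theta_*$, the process therefore continues forever.

For fixed $s_0$, the admissible values of $(\theta_0,\beta,p,q)$ include an open piece of the transverse section $\{x_0=0\}$. The orbits through this piece fill an open set. As in part (i), their limit sets contain six edges of the cube $\{a=b=0\}$ that form a heteroclinic cycle.\qed

\subsection{Proof of Theorem \ref{chaos}}

The system is a cascade of three rings followed by a copy of Smale's construction. Each ring resets the next block once per revolution. A reset is accurate when the rising and falling edges of the ring are nearly simultaneous. In the first ring, the lag between the edges is close to $\Delta(x)-\theta_k$, where $\Delta(x)\in[-1,1]$ depends on the initial value and $\theta_k$ sweeps $[-1,1]$ again and again. So every initial value has infinitely many accurate revolutions. A gap between convergence in measure and almost everywhere convergence of time averages appears, for general smooth flows, in Kleptsyn's example \cite{K06}.

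Fix $m\ge2$ with $(1-\frac1{2m})^3>1-\eps$. Implied constants may depend on $m$, $\xi$ and the auxiliary functions, but not on the delays.

\medskip
\noindent{\bf Step 1. A delay unit.} Fix smooth functions $\psi,\vartheta,\beta$ on $\RR$ as follows.
\begin{itemize}
\item $\psi$ is nondecreasing, $\psi=0$ on $(-\infty,-1]$, and $\psi(s)+\psi(-s)=1$.
\item $\vartheta$ is odd and nondecreasing, $\vartheta(s)=s$ near $0$, and $\vartheta=1$ on $[2,\infty)$.
\item $0\le\beta\le1$, $\beta$ is supported in $(-3,-2)$, and $\beta=1$ on some interval.
\end{itemize}
Put $V(u,p)=\vartheta(10-u)-(1-p)\beta(u)$. A \emph{unit} with input $w$ and parameters $p,q\in[0,1]$ is the equation
\begin{equation}\label{unit}
\dot u=\psi(w)V(u,p)-\psi(-w)V(-u,q).
\end{equation}
Since $V(u,p)+V(-u,q)\ge0$ for all $u$, the right side is nondecreasing in $w$. It is nondecreasing in $p$ and nonincreasing in $q$. Its modulus is at most $1$, and it equals $-\operatorname{sgn}u$ for $|u|\ge12$. The equation is symmetric under $(u,w,p,q)\mapsto(-u,-w,q,p)$.

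Call a variable \emph{high} when it is $\ge1$, and \emph{low} when it is $\le-1$. It \emph{rises at time $s$} if it equals $t-s$ for $|t-s|\le1$. It \emph{falls at time $s$} if its negative rises at time $s$.

\begin{lem}\label{delay}
There is a continuous decreasing function $\tau$ on $(0,1]$, with $\tau(0+)=\infty$ and $\tau(p)\le1/p+O(1)$, such that the following holds. Suppose that $w$ rises at time $s$ and then stays high, that $|u(s-1)+10|\le\delta\le1$, and that $p>0$ is constant from time $s$ until $u$ passes $-2$. Then $u$ is low until it rises, at a time
\[
s'=s+\tau(p)+O(\delta).
\]
Afterwards, while $w$ remains high, $u$ is high and $u(t)=10+O(e^{-(t-s')})$. The symmetric statement holds for a fall, with delay $\tau(q)$.
\end{lem}

\begin{proof}
On $[s-1,s+1]$ we have $u\in[-13,-7]$, where \eqref{unit} does not involve $p$ or $q$. So $u(s+1)=u_*+O(\delta)$ for a constant $u_*\in[-13,-7]$. From then on $\dot u=V(u,p)$. We have $V=1$ on $[-13,-7]\cup[-1,1]$ and $V=10-u$ near $10$. The lemma follows with $\tau(p)=1+\int_{u_*}^0V(u,p)^{-1}du$.
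\end{proof}

\noindent{\bf Step 2. Rings.} A \emph{ring} consists of units $u_j$, $j\in\ZZ/2m$, where the input of $u_j$ is $u_{j-1}$. Let $u^0$ be the state with $u_1=\dots=u_m=-10$ and $u_{m+1}=\dots=u_{2m}=10$. After a time $c\in[0,2]$ it becomes a state $u^c$, which differs from $u^0$ only in that $u_1=-u_{m+1}=-10+c$. For $j\ge1$, the $j$-th \emph{move} consists of a rise of $u_j$ at a time $a_j$ and a fall of $u_{j+m}$ at a time $b_j$. The moves $2ml+1,\dots,2m(l+1)$ form a \emph{revolution}.

\begin{lem}\label{ring}
There are constants $\delta_*,\tau_*>0$ with the following property. Let the ring be within $\delta$ of $u^c$ at time $s$. Suppose that the parameters which govern the $j$-th rise and the $j$-th fall are constant while these are pending. Suppose that the corresponding delays $\tau_j,\tau_j'$ are at least $\tau_*$ and satisfy $|\sum_{i\le j}(\tau_i'-\tau_i)|\le1$. Put
\[
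\eps_j=\delta\quad(j\le m),\qquad\eps_j=e^{-\tau_{j-1}}\quad(j>m).
\]
Then, as long as $\eps_1+\dots+\eps_j\le\delta_*$, the moves take place in order, each unit is high or low except during its moves, and
\begin{equation}\label{rec}
a_j-a_{j-1}=\tau_j+O(\eps_j),\qquad b_j-b_{j-1}=\tau'_j+O(\eps_j),
\end{equation}
where $a_0=b_0=s+O(1)$.
\end{lem}

\begin{proof}
A high unit with high input stays high, and likewise for low. Initially, only $u_1$ and $u_{m+1}$ disagree with their inputs. The integral defining $\tau$ and the symmetry of \eqref{unit} give \eqref{rec} for $j=1$, with a common value $a_0=b_0$.

Assume the assertion up to $j-1$. If $\delta_*$ is small, summing \eqref{rec} gives $|a_i-b_i|\le2$ for $i<j$. After move $j-1$, only $u_j$ and $u_{j+m}$ disagree with their inputs. If $j\le m$, the input of $u_j$ was low from time $s$ until $a_{j-1}-1$, so $|u_j(a_{j-1}-1)+10|\le\delta$. If $j>m$, then $u_j$ last fell at the time
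\[
b_{j-m}\le b_{j-2}\le a_{j-1}-\tau_{j-1}+O(1),
\]
so $u_j(a_{j-1}-1)=-10+O(\eps_j)$. Lemma \ref{delay} gives \eqref{rec} for $a_j$, and by symmetry for $b_j$. These two times again differ by at most $2$. Since $\tau_*$ is large, the earlier event cannot trigger another one before the later event is complete. This closes the induction.
\end{proof}

The \emph{gates} of a ring are
\[
\sigma^+=\psi(u_{m+1})\psi(u_{2m}),\qquad\sigma^-=\psi(-u_1)\psi(-u_m).
\]
The first is nondecreasing in the state of the ring, and the second is nonincreasing. In the situation of Lemma \ref{ring}, both gates equal $1$ while the ring waits for the first move of a revolution. Both equal $0$ between the first and the last move of that revolution. During a first move, say the $j$-th, we have
\begin{equation}\label{gate}
\sigma^-(t)=\psi(a-t),\qquad\sigma^+(t)=\psi(b-t),
\end{equation}
with $a=a_j$ and $b=b_j$. We call this a \emph{release} with \emph{lag} $b-a$.

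\medskip
\noindent{\bf Step 3. Resetting a block.} Let $F$ be a smooth cooperative field which is bounded together with its derivative, and let $y^0$ be a point. Fix a smooth $\kappa:\RR\to[0,1]$ with $\kappa(0)=1$ and $\kappa=0$ on $[\frac12,\infty)$. The block $(F,y^0)$ \emph{driven by} a ring is the system
\begin{equation}\label{block}
\dot y_i=\kappa(\sigma)F_i(y)-\kappa(1-\sigma)\,\vartheta(y_i-y_i^0)+M(\sigma^+-\sigma^-)-\chi(y_i),
\end{equation}
where $\sigma=\frac12(\sigma^++\sigma^-)$ and $M=\sup|\kappa'|\,(1+\sup|F|)$. The function $\chi$ is smooth, odd and nondecreasing, equals $s$ for large $s$, and vanishes on a large interval. We take this interval to contain $[-13,13]$ and a neighborhood of all coordinates of the reference orbits used below.

By the choice of $M$, the right side of \eqref{block} is nondecreasing in $\sigma^+$ and nonincreasing in $\sigma^-$. So the ring and the block together form a cooperative system. Whatever the gates do, a fixed box is absorbing and positively invariant for \eqref{block}. We always start $y$ in this box. When both gates vanish, $\dot y=F(y)$ in the region where $\chi=0$.

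\begin{lem}\label{reset}
Suppose that both gates equal $1$ for a time $l$, and that a release \eqref{gate} with $|b-a|\le\delta\le1$ follows. Then $y(a+2)$ is within $O(\delta+e^{-l})$ of the image of $y^0$ under the time-$c$ map of $F$, where $c=\int_0^2\kappa(\psi(-t))\,dt\le2$.
\end{lem}

\begin{proof}
While both gates equal $1$, we have $\dot y_i=-\vartheta(y_i-y^0_i)-\chi(y_i)$. So $y(a-2)=y^0+O(e^{-l})$. Suppose first that $b=a$ and $y(a-2)=y^0$. Then $y=y^0$ until time $a$, and $\dot y=\kappa(\psi(a-t))F(y)$ afterwards. In this case the assertion holds with no error. The general case follows from Gronwall's inequality on $[a-2,a+2]$.
\end{proof}

The lemma applies in particular when $F$ is itself a ring and $y^0=u^0$. The estimate is then uniform in the parameters of that ring, even if they vary in time, and the reference state is $u^c$.

For the last block we use Smale's construction \cite{S76}. Identify $\RR^d$ with the hyperplane $\{\sum y_i=0\}\subset\RR^{d+1}$. Let $G$ be a compactly supported smooth field on $\RR^{d+1}$ that has $\xi$ as an orbit, and put
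\begin{equation}\label{smale}
F(y)=\lambda\Big(G(y)+\Lambda\tanh\Big(\sum_iy_i\Big)(1,\dots,1)\Big).
\end{equation}
Choose $\Lambda$ so large that $F$ is cooperative. Then choose $\lambda>0$ so small that the Lipschitz constant of $F$ is at most $1/(40m)$. The curve $\xi(\lambda t)$ is an orbit of $F$. Let $y^0$ be the point that the time-$c$ map of $F$ sends to $\xi(0)$.

\medskip
\noindent{\bf Step 4. The system.} Ring $0$ runs freely and drives ring $1$. Ring $1$ drives ring $2$, and ring $2$ drives the block \eqref{smale}. Let $\pi$ be the orthogonal projection of the last block onto $\RR^d$. It remains to prescribe the delays.

Fix a large integer $n_0$. For $n,k\ge n_0$ put
\[
R_n=2^n,\qquad Q_n=e^{R_n/4},\qquad\delta_n=e^{-R_n/10},\qquad T_k=e^{k^2}.
\]
Number the revolutions of ring $0$ by $k\ge n_0$, and group them into consecutive \emph{stages} $n\ge n_0$. Stage $n$ consists of $\lceil2/\delta_n\rceil$ revolutions. Choose $\theta_k\in[-1,1]$ so that the values belonging to stage $n$ are $\delta_n$-dense in $[-1,1]$, and put $\theta_{n_0-1}=0$. If $k$ belongs to a stage $n>n_0$, then $e^{R_n/20}\le k\le3e^{R_n/10}$. Consequently
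\begin{equation}\label{scales}
R_n=o(Q_n),\qquad Q_n=o(T_k),\qquad T_k\le e^{Q_n/2}.
\end{equation}

In revolution $k$ of ring $0$, all delays equal $T_k$, except that the delay of the first fall is $T_k+\theta_{k-1}-\theta_k$. Put $S_j=\tau_1+\dots+\tau_j$. The bounds \eqref{rec} place $a_j$ and $b_j$ within a fixed distance $C_0$ of $S_j$. So the induction in Lemma \ref{ring} goes through if the parameters for move $j$ have their prescribed values at all times $t\ge0$ in $[S_{j-1}-C_0,S_j+C_0]$. These intervals are known in advance.

During stage $n$, with endpoints given by the times $S_j$, all delays of ring $1$ equal $Q_n$ and all delays of ring $2$ equal $R_n$. We exempt the first $T_k/2$ time units of the stage, where $k$ is its first revolution. The parameters change during that period.

Each parameter is thus required to take a decreasing sequence of values on a given sequence of intervals. For large $n_0$ the hypotheses of Proposition A.1 hold, because $\tau(p)\le1/p+O(1)$. We realize each parameter $p$ as $P(z)$, where $z$ is a separate scalar clock given by that proposition. We realize each parameter $q$ as $P(-z)$, where $z$ is the reflection of such a clock. Then \eqref{unit} is nondecreasing in all clock variables. The complete system is autonomous, $C^\infty$, cooperative and dissipative.

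Let $U$ be the following open set. Ring $0$ starts in a small neighborhood of $u^0$, each clock starts in its open interval, and the other blocks start in the interiors of their boxes.

\medskip
\noindent{\bf Step 5. The orbits from $U$.} Fix $x\in U$. If the neighborhood of $u^0$ is small and $n_0$ is large, then $\sum_j\eps_j$ is as small as we wish for ring $0$. So Lemma \ref{ring} applies to all its moves. For a move $j$ in revolution $k$, \eqref{rec} expresses $b_j-a_j+\theta_k$ as the $j$-th partial sum of a series with terms $O(\eps_i)$. This series converges to a number $\Delta(x)\in[-1,1]$. Estimating its tail, we find that for $k>n_0$ the release in revolution $k$ has lag
\[
\Delta(x)-\theta_k+O(e^{-T_k}).
\]
In each late stage $n$, pick a revolution $k$ with $|\Delta(x)-\theta_k|\le\delta_n$. Its release has lag $O(\delta_n)$. We follow this revolution down the cascade.

By Lemma \ref{reset}, ring $1$ is released within $O(\delta_n)$ of $u^c$. It then runs freely for a time $(2m-1)T_k+O(1)$. By \eqref{scales} this allows at most $2me^{Q_n/2}$ moves, so its errors $\eps_j$ have sum $O(\delta_n+e^{-Q_n/2})=O(\delta_n)$. By Lemma \ref{ring}, each complete revolution of ring $1$ in this period has the same pattern. The gates equal $1$ for a time $Q_n+O(1)$, a release with lag $O(\delta_n)$ follows, and then the gates vanish for a time $(2m-1)Q_n+O(1)$.

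Each such release puts ring $2$ within $O(\delta_n)$ of $u^c$. It then makes at most $2mQ_n$ moves before the next reset, so its errors have sum $O(\delta_n+Q_ne^{-R_n})=O(\delta_n)$. Hence its complete revolutions have the same pattern, with $R_n$ in place of $Q_n$.

Each of these revolutions puts the last block within $O(\delta_n+e^{-R_n})$ of $\xi(0)$ at some time $s$. The block then follows $F$ for a time $(2m-1)R_n+O(1)$. Throughout this interval, Gronwall's inequality gives
\[
|y(s+t)-\xi(\lambda t)|=O\big(\delta_ne^{R_n/20}\big)=O\big(e^{-R_n/20}\big).
\]

These intervals are disjoint, and their lengths tend to infinity with $n$. By \eqref{scales}, incomplete revolutions take up a negligible share of the time. So the intervals fill a fraction $(1-\frac1{2m})^3+o(1)$ of revolution $k$ of ring $0$. Since $\sum_{i<k}T_i=o(T_k)$, that revolution occupies a fraction $1-o(1)$ of all the time up to its end. The union of the intervals therefore has upper density at least $(1-\frac1{2m})^3>1-\eps$. Multiplying the whole vector field by $1/\lambda$ completes the proof.\qed

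\appendix
\section*{Appendix}

Here we construct the clocks used in Step 4.

\begin{propA}
Let $J_1,J_2,\dots$ be successive compact intervals in $[0,\infty)$. Assume that the length of $J_k$ and the gap between $J_k$ and $J_{k+1}$ are at least $100^k$. Let $1\ge p_1>p_2>\dots>0$ with $p_k=O(2^{-k})$. Then there are a dissipative $C^\infty$ equation $\dot z=\gamma(z)$ on $\RR$, a nondecreasing $C^\infty$ function $P:\RR\to[0,1]$, and an open interval of initial values $z(0)$ for which
\[
P(z(t))=p_k\qquad(t\in J_k,\ k\ge1).
\]
\end{propA}

\begin{proof}
Let $P=0$ on $(-\infty,0]$, $P=p_1$ on $[1,\infty)$, and $P=p_k$ on $[\frac1{2k},\frac1{2k-1}]$. Interpolate by rescaled copies of $\psi$. The jumps decay exponentially and the widths only polynomially, so $P$ is smooth and flat at $0$.

Write $J_k+[-1,1]=[t_{2k-1},t_{2k}]$. Then $t_{j+1}-t_j\ge e^{j+1}$ for all $j$. On $[\frac1{j+1},\frac1j]$ put
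\[
\gamma(z)=-e^{-1/z}\big(1-\lambda_j\beta_j(z)\big),\qquad0\le\lambda_j<1,
\]
where $\beta_j$ is the bump function $\beta$ transported affinely from $[-3,-2]$ to this interval. The time needed to cross the interval depends continuously on $\lambda_j$. It is at most $e^{j+1}$ for $\lambda_j=0$, and it tends to infinity as $\lambda_j\to1$. Choose $\lambda_j$ so that it equals $t_{j+1}-t_j$.

Put $\gamma(z)=-e^{-1/z}$ for $z>1$, and extend $\gamma$ to an odd function. Each derivative of $\beta_j$ grows only polynomially in $j$, so $\gamma$ is smooth and flat at $0$. The origin is the global attractor. The solution with $z(t_1)=1$ satisfies $z(t_j)=1/j$ for all $j$. Its time translates by less than $1$ have the required property, and their values at time $0$ fill an open interval.
\end{proof}

\end{document}
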